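# Sharp edge asymptotics for polynomial wavelets and curvelets on spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schoppert found the leading term of the directional wavelet coefficients of a set with $C^3$ boundary in $\mathbb S^2$, for a fixed directionality parameter $K$ and with error $O(N^{-1})$ at scale $N$. We prove a formula that holds on every sphere $\mathbb S^d$, for general hypersurfaces, and uniformly in the directionality. On $\mathbb S^2$ its error is $O(K^{7/4}N^{-2})$ for all $K\le N/2$. We obtain the optimal order of the error for every Hölder smoothness $1<s\le3$ of the edge, and we determine exactly when the earlier leading term ceases to be valid. The theorem also covers polynomial curvelets, whose edge asymptotics were known only for spherical caps.

## 1. Introduction

### 1.1 Known results

Let $\kappa\not\equiv0$ be a real window supported in $[1/2,2]$. For $1\le K\le N/2$, the directional wavelet of [1, 2] on $\mathbb S^2$ is
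$$\Psi_K^N=\eta\sum_n\sqrt{\frac{2n+1}{8\pi^2}}\,\kappa\Big(\frac nN\Big)\sum_k\zeta_kY_n^k,\qquad \zeta_k=\Big[2^{1-K}\binom{K-1}{(K-1-k)/2}\Big]^{1/2}.$$
Here $k=1-K,3-K,\dots,K-1$, and $\eta=1$ for odd $K$, $\eta=i$ for even $K$. We use the conventions of [4]. Put $\chi_K(\gamma)=\sum_k\zeta_k\cos k\gamma$.

Let $W$ be the inner product of $\mathbf 1_A$ with this wavelet, rotated to have centre $x$ and direction $\mathbf r$. Let $p$ be a point of $\partial A$ nearest to $x$, and let $\delta$ be the signed distance from $x$ to $p$, positive for $x\in A$. Let $\gamma$ be the angle from the positively oriented tangent at $p$ to $\mathbf r$. Set
$$W_0=\frac{\chi_K(\gamma)}{\sqrt{2\pi^3}}\operatorname{Im}\Big(\eta\int\kappa(t)e^{iN\delta t}\frac{dt}t\Big).$$

To my knowledge, the best previous results are the following, all due to Schoppert.

* **General curves in $\mathbb S^2$, fixed $K$.** By [4, Theorem 4.4], $W=W_0+O(N^{-1})$ near a $C^3$ arc, provided $\kappa\in C^{3K+14}$ ($C^6$ if $K=1$). The main term printed there differs from $W_0$ by $O(N^{-1})$. For $C^2$ arcs the error is $O(N^{-\alpha})$ for each $\alpha<1$ [4, Remark 4.8]. Theorem 4.3 of [4] gives a lower bound and an upper bound $O((1+N|\delta|)^{-\ell})$, using of the order of $K+\ell^2$ derivatives of $\kappa$.
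* **Curvelets.** For the curvelets of [7] and their higher-dimensional versions, whose directional resolution grows with $N$, edges are treated only when $A$ is a spherical cap: see [3] for $\mathbb S^2$ and [6] for $\mathbb S^d$. These papers also treat jumps of derivatives, which we do not consider.

### 1.2 The new result on $\mathbb S^2$

Write $\mathrm{Lip}(s)$ for $C^{1,s-1}$ if $1<s\le2$, and for $C^{2,s-2}$ if $2<s\le3$. Fix a compact arc of $\partial A$ near which $A$ is one side of a curve, and let $p$ lie on this arc. When the curve is $C^2$, let $H$ be its geodesic curvature at $p$, positive where $A$ is convex.

**Theorem A.** Let $\kappa\in C^q$ with $q\ge6$ even, and put $h=\sqrt K/N$. The following hold as $N\to\infty$, uniformly in $x$, $\mathbf r$ and $1\le K\le N/2$.

**(a)** For a $C^2$ arc,
$$W=\frac{1+H\delta/2}{\sqrt{2\pi^3}}\sum_k\zeta_k\cos(k\gamma)\operatorname{Im}\Big(\eta\int\kappa\Big(\frac{\rho-\frac12}N\Big)e^{i\rho\delta+iH(1-k^2)/(2\rho)}\frac{d\rho}\rho\Big)+R,\tag{1}$$
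where $R=o(K^{1/4}Nh^2)$. For a $\mathrm{Lip}(s)$ arc with $2<s\le3$, $R=O(K^{1/4}Nh^s)$.

**(b)** For a $\mathrm{Lip}(s)$ arc with $1<s\le2$, $W=W_0+O(K^{1/4}Nh^s)$. For a $C^1$ arc and fixed $K$, $W=W_0+o(1)$.

**(c)** Let the arc be $C^2$. Suppose that $K\to\infty$ with fixed parity, and that $N\delta\to\delta_0$, $\sqrt K\gamma\to\gamma_0$ and $HK/N\to\beta$. Then
$$\frac W{K^{1/4}}\to\frac{(2\pi)^{1/4}}{\sqrt{2\pi^3}}\operatorname{Im}\Big(\eta\int\frac{\kappa(t)e^{i\delta_0t}}{\sqrt{1+2i\beta/t}}\exp\Big(\frac{-\gamma_0^2}{1+2i\beta/t}\Big)\frac{dt}t\Big).\tag{2}$$
For an arbitrary sequence $K\le N/2$, we have $\sup_{\gamma,\,|N\delta|\le1}|W-W_0|=o(K^{1/4})$ if and only if $HK/N\to0$.

**(d)** Let the arc be $C^2$, let $\epsilon>0$, and let $I$ be a compact interval of positive length. There are $c>0$ and $N_0$, independent of $K,p,\gamma$, with the following property. If $N\ge N_0$ and $|\chi_K(\gamma)|\ge\epsilon\chi_K(0)$, then $|W|\ge cK^{1/4}$ for all $N\delta$ in some subinterval of $I$ of length $c$.

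**(e)** The main term of (1) is $O(K^{1/4}(1+N|\delta|)^{-q})$. For every measurable $A$, with no regularity assumption, $W=O(K^{1/2}(1+|\delta|/h)^{1-q})$.

Thus, under the hypotheses of [4], the error improves from $N^{-1}$ to $N^{-2}$. The formula of [4] itself needs only a $C^{1,1}$ edge, and six derivatives of the window suffice for all $K$. Theorem C below shows that the error $K^{1/4}Nh^s$ is optimal.

Theorem A will follow from a theorem valid in all dimensions. The idea of replacing an edge by an osculating model comes from [4, 8]. Curvature effects for Euclidean shearlets appear in [9], and qualitative Euclidean limits of spherical wavelets in [10]. Our two main tools are a quantitative Euclidean comparison that is uniform in the directionality, and a deformation argument that converts curvature into a Schrödinger evolution on the sphere of directions.

## 2. The general theorem

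Let $d\ge2$, $a=(d-1)/2$, $\lambda_n=n+a$ and $J=\lceil d/2\rceil+1$. Fix an even integer $q\ge4J-2$; for $d=2$ this means $q\ge6$. Let $1\le L\le N$ and $h=L/N$, with $N$ large in terms of $d,q$. Unless stated otherwise, implied constants depend only on $d$, $q$ and the curvature bound $M$ introduced below.

### 2.1 Wavelets

After a rotation, the wavelet is centred at the north pole $x$ of $\mathbb S^d\subset\mathbb R^{d+1}$. Write $y=(z,\cos\theta)$ with $z=\omega\sin\theta\in\mathbb R^d$ and $\omega\in\mathbb S^{d-1}$. Surface measures are not normalized.

Let $\mathcal H_k$ be the space of spherical harmonics of degree $k$ on $\mathbb S^{d-1}$. For $Z\in\mathcal H_k$ and $n\ge k$, put
$$E_nZ(y)=P_{n-k,k}(\cos\theta)\sin^k\theta\,Z(\omega).$$
Here $P_{j,k}$ is the orthonormal polynomial of degree $j$, with positive leading coefficient, for the weight $(1-t^2)^{k+d/2-1}$. The map $E_n$ is an isometry from $\bigoplus_{k\le n}\mathcal H_k$ onto the harmonics of degree $n$ on $\mathbb S^d$ [11, Ch. 1].

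Call $\sigma(\rho\omega)=\sum_{k\le N/8}\sigma_k(\rho)(\omega)$ an *admissible symbol* if each $\sigma_k\in C^q(\mathbb R;\mathcal H_k)$ is supported in $[N/2,3N]$ and
$$\|\partial_\rho^j\sigma_k(\rho)\|_2\le c_kN^{-j}\quad(0\le j\le q),\qquad\sum_k(1+k/L)^{2q}c_k^2\le1.$$
Its spherical and Euclidean wavelets are
$$\Psi_\sigma=(2\pi)^{-d/2}\sum_{n,k}\lambda_n^a\,i^kE_n\sigma_k(\lambda_n),\qquad\check\sigma(z)=(2\pi)^{-d}\int_{\mathbb R^d}\sigma(\xi)e^{i\xi\cdot z}d\xi .$$
Thus $L$ is the angular bandwidth, and $h$ is the spatial length of the wavelet.

Up to constant factors and exponentially small terms, this class contains $\Psi_K^N$ (with $L=\sqrt K$), the higher-dimensional wavelets of [5], and the curvelets of [6] (with $L=\sqrt N$). See Sections 7 and 8.

### 2.2 Edges

Let $\nu\in\mathbb S^{d-1}$, regarded as a tangent vector at $x$, and let $|\delta|\le\pi$. Write $z=u+v\nu$ with $u\perp\nu$, and put
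$$p=x\cos\delta+\nu\sin\delta,\qquad\nu_p=\nu\cos\delta-x\sin\delta.$$
Let $H$ be a symmetric operator on $\nu^\perp\subset\mathbb R^d$ with $\|H\|\le M$. Put $Q(u)=\frac12\langle Hu,u\rangle$ and $F(y)=y\cdot\nu_p+Q(u)$.

Let $\varepsilon(r)\ge r^3$ be nondecreasing, with $\varepsilon(r)/r^3$ nonincreasing. We assume that the measurable set $A\subset\mathbb S^d$ satisfies:

* **(E1)** For $y\neq p$, we have $y\in A$ if $F(y)<-\varepsilon(|y-p|)$, and $y\notin A$ if $F(y)>\varepsilon(|y-p|)$.
* **(E2)** The open cap of radius $|\delta|/2$ about $x$ lies in $A$ if $\delta>0$, and is disjoint from $A$ if $\delta<0$.

Suppose that $A$ is locally one side of a hypersurface, $p$ is a nearest boundary point, $\delta$ is the signed distance and $\nu_p$ is the outer normal. Then (E2) holds, and Taylor's theorem gives (E1) in the following forms:

* For a $\mathrm{Lip}(s)$ boundary, take $\varepsilon(r)=C(r^s+r^3)$.
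* For a $C^j$ boundary, $j=1,2$, take $\varepsilon(r)=r^j\mu(r)+Cr^3$, with $\mu$ a concave modulus of continuity.

Here $H$ is the shape operator if the boundary is at least $C^2$, and $H=0$ when only $C^1$ or $\mathrm{Lip}(s)$, $s\le2$, is assumed. For large $C$, condition (E1) is vacuous away from $p$.

### 2.3 Statements

Choose orthonormal coordinates in $\mathbb R^d$ in which $\nu$ is the last basis vector and $H=\operatorname{diag}(H_1,\dots,H_{d-1})$. Put
$$X_j=\xi_d\partial_j-\xi_j\partial_d,\qquad\mathcal X=\sum_{j<d}H_jX_j^2,\qquad T=\operatorname{tr}H.$$
Each rotation field $X_j$ preserves $\mathcal H_k$ and is skew-adjoint there, with norm at most $k$. Hence $e^{it\mathcal X}$ is unitary on each $\mathcal H_k$ for real $t$.

**Theorem B.** For every admissible $\sigma$ and every $A$ satisfying (E1) and (E2),
$$\int_A\Psi_\sigma=\frac{1+T\delta/2}{2\pi i}\int_{\mathbb R}e^{i\tau\delta}\Big[e^{i(\mathcal X+T)/(2\tau)}\sigma\Big](\tau\nu)\,\frac{d\tau}\tau+O\big(L^aN\varepsilon(h)\big).$$

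The natural size of a coefficient is $L^a$. For a $\mathrm{Lip}(s)$ edge, the error is $o(L^a)$ as soon as $L=o(N^{1-1/s})$.

**Theorem C (optimality).** Let $1<s\le3$ and $c_0>0$. There are $c,C>0$, depending only on $d,q,s,c_0$, with the following property. Suppose that $\sigma$ is admissible, $\max_\tau|\sigma(\tau\nu)|\ge c_0L^a$ and $Nh^s\le c$. Then there are sets $A_0,A_1$ with smooth boundaries, of $\mathrm{Lip}(s)$ norm at most $C$, which have the same nearest boundary point $p$ and coincide near $p$, but satisfy
$$\Big|\int_{A_1}\Psi_\sigma-\int_{A_0}\Psi_\sigma\Big|\ge cL^aNh^s.$$

So no formula depending only on the germ of the edge at $p$ has a uniform error of smaller order.

Both theorems rest on the following comparison, which applies to arbitrary bounded signals.

**Theorem D.** Let $\sigma$ be admissible.

1. For $r\ge0$, $\int_{\theta\ge r}|\Psi_\sigma|\lesssim L^{d/2}(1+r/h)^{d/2-q}$.
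2. Let $f$ on $\mathbb S^d$ and $\tilde f$ on $\mathbb R^d$ be measurable and bounded by $1$, with $\tilde f(z)=f(z,\sqrt{1-|z|^2})$ for $|z|\le\frac12$. Then
$$\Big|\int_{\mathbb S^d}f\,\Psi_\sigma-\int_{\mathbb R^d}\tilde f\,\check\sigma\Big|\lesssim L^{d/2}h^2\le L^aNh^3.$$

The last inequality holds because $L^{1/2}\le L=Nh$.

## 3. Euclidean estimates

Put $\langle z\rangle=1+|z|/h$. For $g$ supported in $N/2\le|\xi|\le3N$, define
$$\|g\|_{(r)}=N^{-d/2}\sum_{|\alpha|\le r}h^{-|\alpha|}\|\partial^\alpha g\|_2 .$$
Since $N^{-1}\le h$, multiplication by a fixed smooth homogeneous function of degree $l$ has norm $O(N^l)$ for these norms.

**Lemma 1.** Let $r\le q$.

1. If the $\mathcal H_k$-components of $g$ satisfy $\|\partial_\rho^jg_k\|_2\le b_k((1+k)/N)^j$ for $j\le r$, then $\|g\|_{(r)}^2\lesssim\sum_k(1+k/L)^{2r}b_k^2$. In particular, $\|\sigma\|_{(q)}\lesssim1$.
2. If $r>j+d/2$, then $\int\langle z\rangle^j|\check g|\,dz\lesssim L^{d/2}\|g\|_{(r)}$.
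3. We have $\big\|\sup_v\langle z\rangle^r|\check g(u,v)|\big\|_{L^2(du)}\lesssim N^{a+1}\|g\|_{(r)}$. If $r>j+a$, then
$$\int\sup_v\langle z\rangle^j|\check g(u,v)|\,du\lesssim NL^a\|g\|_{(r)}.$$

*Proof.* In polar coordinates, $\partial^\alpha$ is a sum of terms $\rho^{j-|\alpha|}c(\omega)Y\partial_\rho^j$, where $c$ is smooth and $Y$ is a product of at most $|\alpha|-j$ rotation fields. Orthogonality of the spaces $\mathcal H_k$ gives
$$\|\partial^\alpha g\|_2^2\lesssim N^d\sum_k((1+k)/N)^{2|\alpha|}b_k^2.$$
Part 1 follows from $(1+k)/N\le h(1+k/L)$.

By Plancherel's theorem, $\|\langle z\rangle^r\check g\|_2\lesssim N^{d/2}\|g\|_{(r)}$. The Cauchy–Schwarz inequality gives part 2.

For fixed $u$ and $|\alpha|\le r$, the function $v\mapsto z^\alpha\check g(u,v)$ has spectrum in $[-3N,3N]$. Hence $\sup_v|z^\alpha\check g|^2\lesssim N\int|z^\alpha\check g|^2dv$. Integrating in $u$ gives the first bound in part 3, and Cauchy–Schwarz gives the second. ∎

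The addition theorem gives $\|Z\|_\infty\lesssim(1+k)^{d/2-1}\|Z\|_2$ on $\mathcal H_k$. To bound symbols pointwise, we combine it with the following consequence of Cauchy–Schwarz:
$$\sum_kc_k(1+k/L)^2(1+k)^{d/2-1}\lesssim L^a.\tag{3}$$

## 4. Proof of Theorem D

### 4.1 Localization

For $Z\in\mathcal H_k$, the Gegenbauer recurrence [12, §4.7] reads
$$\cos\theta\,E_nZ=\alpha_k(\lambda_n+1)E_{n+1}Z+\alpha_k(\lambda_n)E_{n-1}Z,\qquad\alpha_k(\lambda)=\frac12\sqrt{1-\frac{(k+a)(k+a-1)}{\lambda(\lambda-1)}}.$$
Therefore multiplying $\sum_nE_nb(\lambda_n)$ by $1-\cos\theta$ replaces the $\mathcal H_k$-valued function $b$ by
$$\Big[b(\lambda)-\frac{b(\lambda-1)+b(\lambda+1)}2\Big]+\Big(\frac12-\alpha_k(\lambda)\Big)b(\lambda-1)+\Big(\frac12-\alpha_k(\lambda+1)\Big)b(\lambda+1).$$
For $k\le N/8$ and $\lambda\ge N/3$, we have $\partial^j(\frac12-\alpha_k)=O((1+k)^2N^{-2-j})$. So this operation costs two derivatives, enlarges the support by $1$, and gains a factor $O((1+k)^2/N^2)$ in the bounds for $N^j\partial^jb$.

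Apply it $q/2$ times to $b=\lambda^a\sigma_k$. By orthogonality,
$$\|(1-\cos\theta)^{q/2}\Psi_\sigma\|_2^2\lesssim N^d\sum_kc_k^2((1+k)/N)^{2q}\le N^dh^{2q}.$$
Also $\|\Psi_\sigma\|_2^2\lesssim N^d$. Thus $\|(1+\theta/h)^q\Psi_\sigma\|_2\lesssim N^{d/2}$, and Cauchy–Schwarz proves part 1.

### 4.2 An exact ridge representation

Let $w_\lambda$ be the solution on $(-1,1)$ of
$$(1-t^2)w''-d\,t\,w'+(\lambda^2-a^2)w=0,\qquad w(0)=1,\quad w'(0)=i\lambda.$$
Put
$$G(\lambda)=\prod_{j=1}^{d-2}\Big(1+\frac{j-a}\lambda\Big),\qquad D_j=1-\frac{(j+a)^2}{\lambda^2},\qquad m_k(\lambda)=G(\lambda)^{1/2}\prod_{j=0}^{k-1}D_j^{(-1)^{k-1-j}/2}.$$

**Lemma 2.** For $Z\in\mathcal H_k$, $n\ge k$, $\lambda=\lambda_n$ and $\theta<\pi/2$,
$$i^kE_nZ(y)=(2\pi)^{-d/2}\lambda^am_k(\lambda)\int_{\mathbb S^{d-1}}Z(\omega')\,w_\lambda(\omega'\cdot z)\,d\omega'.$$
For $k\le N/8$ and $\lambda\in[N/2,3N]$, we have $\partial^j(m_k-1)=O((1+k)^2N^{-2-j})$ for $j\le q$.

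*Proof.* Each function $y\mapsto w_\lambda(\omega'\cdot z)$ is a Laplace eigenfunction on the open upper hemisphere, with the same eigenvalue as $E_nZ$. By the Funk–Hecke formula, the integral is $Z(\omega)$ times a function of $\theta$. The solutions of the radial equation that are bounded at $\theta=0$ form a one-dimensional space. It therefore suffices to compare the coefficients of $|z|^kZ(\omega)$ as $z\to0$.

Let $C_k=2^{1-k}\pi^{d/2}/\Gamma(k+d/2)$. Funk–Hecke gives
$$\int Z(\omega')\frac{(\omega'\cdot z)^k}{k!}d\omega'=C_k|z|^kZ(\omega),\tag{4}$$
while lower powers integrate to zero. The differential equation gives $w_\lambda^{(j+2)}(0)=-\lambda^2D_jw_\lambda^{(j)}(0)$. Hence the integral in the lemma has leading coefficient
$$C_k(i\lambda)^k\prod_{j<k,\ j\equiv k\ (2)}D_j.$$

The standard values and norms of Jacobi polynomials [12, (4.1.1), (4.3.3)] give
$$P_{n-k,k}(1)=\frac{\big(\lambda\,\Gamma(n+k+d-1)/(n-k)!\big)^{1/2}}{2^{k+d/2-1}\Gamma(k+d/2)}=(2\pi)^{-d/2}C_k\lambda^{a+k}G^{1/2}\prod_{j<k}D_j^{1/2}.\tag{5}$$
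This proves the identity.

Let $\Omega$ be the set of complex $\lambda$ within distance $N/8$ of $[N/2,3N]$. On $\Omega$ we have $|\lambda|\ge2(k+a)$ and
$$\log m_k=\frac12\log G-\frac12\sum_{r\ge1}\frac1{r\lambda^{2r}}\sum_{j<k}(-1)^{k-1-j}(j+a)^{2r}.$$
The inner alternating sum lies in $[0,(k+a)^{2r}]$. Also $\log G=O(N^{-2})$, because the numbers $j-a$ in its definition are symmetric about $0$. Thus $m_k-1=O((1+k)^2/N^2)$ on $\Omega$, and Cauchy's estimates finish the proof. ∎

### 4.3 Summation over the degree

For $b\in C^q$ supported in $[N/2,3N]$, put $\|b\|_*=\sum_{j\le q}N^j\|b^{(j)}\|_{L^1}$.

**Lemma 3.** There are operators $S_\pm$, depending only on $d$, such that for $|t|\le\frac12$,
$$\sum_nb(\lambda_n)w_{\lambda_n}(t)=\int(b+S_+b)e^{i\lambda t}d\lambda+\int(S_-b)e^{-i\lambda t}d\lambda+O(N^{-2J}\|b\|_*).$$
Each $S_\pm$ is a finite linear combination of maps $b\mapsto\partial^r(\lambda^mb)$, with $m\in\mathbb Z$, $m-r\le-2$ and $0\le r\le3J-2$.

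*Proof.* The function $Y(\phi)=\cos^a\phi\;w_\lambda(\sin\phi)$ satisfies $Y''+\lambda^2Y=VY$, where $V=a(a-1)/\cos^2\phi$. Hence
$$Y(\phi)=e^{i\lambda\phi}+\frac1\lambda\int_0^\phi\sin(\lambda(\phi-\phi'))V(\phi')Y(\phi')\,d\phi'.$$
Iterate this equation $2J$ times and integrate the oscillatory terms by parts. This gives the Liouville–Green expansion
$$w_\lambda(t)=\sum_\pm\sum_{j<2J}\lambda^{-j}A_j^\pm(t)e^{\pm i\lambda\arcsin t}+O(\lambda^{-2J}),\qquad|t|\le\tfrac12,$$
with smooth $A_j^\pm$. The first iteration gives $Y=e^{i\lambda\phi}\big(1+\frac1{2i\lambda}\int_0^\phi V\big)+O(\lambda^{-2})$. Therefore
$$A_0^+=1+O(t^2),\qquad A_1^+(0)=0,\qquad A_0^-=A_1^-=0.\tag{6}$$

Normalize $\|b\|_*=1$. Then $\sum_n|b(\lambda_n)|\lesssim1$, so the remainder contributes $O(N^{-2J})$.

Fix $j$ and a sign, and put $B(\phi)=\int b(\lambda)\lambda^{-j}e^{\pm i\lambda\phi}d\lambda$. Integration by parts gives
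$$|B^{(l)}(\phi)|\lesssim N^{l-j}(1+N|\phi|)^{-q},\qquad l\le J.$$
By Poisson summation, $\sum_nb(\lambda_n)\lambda_n^{-j}e^{\pm i\lambda_n\phi}=B(\phi)+O(N^{-q})$ for $|\phi|\le\pi/6$.

Since $\arcsin t-t=O(|t|^3)$ and $q\ge3J$, Taylor's theorem gives
$$B(\arcsin t)=\sum_{l<J}\frac{(\arcsin t-t)^l}{l!}B^{(l)}(t)+O(N^{-2J}).$$
Replace $A_j^\pm(t)(\arcsin t-t)^l$ by its Taylor polynomial of degree $2J-j+l-1$. The resulting error is $O(|t|^{2J-j+l}|B^{(l)}(t)|)=O(N^{-2J})$.

What remains is a linear combination of the terms
$$t^rB^{(l)}(t)=\mathrm{const}\cdot\int\partial^r(\lambda^{l-j}b)\,e^{\pm i\lambda t}d\lambda,\qquad3l\le r\le3J-2.$$
The inequality $l-j-r\ge-1$ forces $l=0$ and $j+r\le1$. By (6), the only such term present is $\int be^{i\lambda t}d\lambda$. ∎

### 4.4 Proof of part 2

Put $b(\lambda,\omega)=\lambda^{d-1}\sum_km_k(\lambda)\sigma_k(\lambda)(\omega)$. By Lemma 2,
$$\Psi_\sigma(y)=(2\pi)^{-d}\int\sum_nb(\lambda_n,\omega')w_{\lambda_n}(\omega'\cdot z)\,d\omega'.$$
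Orthogonality and Cauchy–Schwarz give $\int\|b(\cdot,\omega')\|_*\,d\omega'\lesssim N^d$. Apply Lemma 3 for each $\omega'$. Since $2J\ge d+2$, we obtain
$$\Psi_\sigma(y)=\check\sigma(z)+\check g(z)+O(N^{-2})\qquad(\theta\le\pi/6),$$
where
$$g_k=(m_k-1)\sigma_k+\rho^{1-d}\big(S_++(-1)^kS_-\big)(\rho^{d-1}m_k\sigma_k).$$

Because $q\ge(3J-2)+J$, we have $\|\partial_\rho^jg_k\|_2\lesssim c_k(1+k)^2N^{-2-j}$ for $j\le J$. Lemma 1 gives $\|g\|_{(J)}\lesssim h^2$, and then $\|\check g\|_1\lesssim L^{d/2}h^2$.

The surface element on $\theta\le\pi/6$ is $(1+O(|z|^2))dz$, and $\int|z|^2|\check\sigma|\lesssim L^{d/2}h^2$ by Lemma 1. This bound also controls $\int_{|z|>1/2}|\check\sigma|$. Finally, part 1 controls the region $\theta>\pi/6$. ∎

## 5. Proof of Theorem B

For $0\le t\le1$, put
$$\Pi_t=\{z\in\mathbb R^d:v<\delta-tQ(u)\},\qquad I_t(g)=\int_{\Pi_t}\check g.$$

### Step 1: Reduction to a paraboloid

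Define $A'\subset\mathbb R^d$ as follows. For $|z|\le\frac12$, let $z\in A'$ exactly when $(z,\sqrt{1-|z|^2})\in A$. Elsewhere let $A'$ agree with $\Pi_1$. By Theorem D,
$$\int_A\Psi_\sigma=\int_{A'}\check\sigma+O(L^aNh^3).$$

By (E2), the sets $A'$ and $\Pi_1$ agree on $|z|<c|\delta|$ for some $c=c(M)>0$. On their symmetric difference we therefore have $|\delta|+|y-p|\lesssim|z|$. Moreover,
$$F(y)=v\cos\delta-\sqrt{1-|z|^2}\sin\delta+Q(u)=v-\delta+Q(u)+O((|z|+|\delta|)^3).\tag{7}$$
So (E1) and the assumptions on $\varepsilon$ imply
$$|v-\delta+Q(u)|\lesssim\varepsilon(h)\langle z\rangle^3\qquad\text{on }A'\triangle\Pi_1.$$

For fixed $u$, the part of this set with $2^j\le\langle z\rangle<2^{j+1}$ has $v$-measure $O(8^j\varepsilon(h))$. Hence the integral of $\langle z\rangle^{-4}$ over each fibre is $O(\varepsilon(h))$. Since $q>4+a$, Lemma 1(3) gives $\int_{A'\triangle\Pi_1}|\check\sigma|\lesssim NL^a\varepsilon(h)$. Thus
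$$\int_A\Psi_\sigma=I_1(\sigma)+O(L^aN\varepsilon(h)).\tag{8}$$

### Step 2: Two properties of $I_t$

Lemma 1 justifies the differentiations and integrations by parts in this step. First, if $\|g\|_{(J+2)}<\infty$, then
$$\frac d{dt}I_t(g)=-\int Q(u)\,\check g(u,\delta-tQ(u))\,du=-\int_{\Pi_t}Q\,\partial_v\check g=I_t(\mathcal Gg),\tag{9}$$
where $\mathcal G=\frac i2\xi_d\sum_{j<d}H_j\partial_j^2$.

Second, writing $\omega_j=\xi_j/\rho$, we have
$$|I_t(g)|\lesssim L^{d/2}\|g\|_{(J)},\qquad|I_t(\omega_jg)|\lesssim L^ah\|g\|_{(J)}\quad(j<d).\tag{10}$$
The first bound is Lemma 1(2). For the second, write $\omega_jg=i\xi_jf$ with $f=g/(i\rho)$. Then
$$I_t(\omega_jg)=\int_{\Pi_t}\partial_{u_j}\check f=\int tH_ju_j\,\check f(u,\delta-tQ(u))\,du.$$
Now apply Lemma 1(3), using $|u_j|\le h\langle z\rangle$, $J>1+a$ and $\|f\|_{(J)}\lesssim N^{-1}\|g\|_{(J)}$.

### Step 3: Flattening the paraboloid

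Fix a smooth partition of unity $\varphi_++\varphi_-=1$ on $\mathbb S^{d-1}$ with $\varphi_\pm=1$ near $\pm\nu$. At points of the axis $\mathbb R\nu$, we have $X_j^2=\rho^2\partial_j^2-\rho\partial_\rho$. Therefore the operator
$$g\mapsto\mathcal G(\varphi_\pm g)\mp\tfrac i2\varphi_\pm(\rho^{-1}\mathcal X+T\partial_\rho)g$$
has the form $\sum_{|\alpha|\le2}\rho^{|\alpha|-1}c_\alpha(\omega)\partial^\alpha$, with smooth coefficients $c_\alpha$ that vanish at both $\nu$ and $-\nu$.

By Hadamard's lemma and a partition of unity, each $c_\alpha$ is a sum of smooth multiples of $\omega_1,\dots,\omega_{d-1}$. Hence
$$\mathcal G(\varphi_\pm g)=\pm\tfrac i2\varphi_\pm(\rho^{-1}\mathcal X+T\partial_\rho)g+\sum_{j<d}\omega_jR_j^\pm g,\qquad\|R_j^\pm g\|_{(J)}\lesssim Nh^2\|g\|_{(J+2)}.\tag{11}$$

Define
$$U_t^\pm=e^{\pm i(1-t)\mathcal X/(2\rho)},\qquad g_t^\pm=U_t^\pm\big(\sigma\pm\tfrac i2(1-t)T\partial_\rho\sigma\big),\qquad g_t=\varphi_+g_t^++\varphi_-g_t^-.$$
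Then $g_1=\sigma$, and direct differentiation gives
$$\partial_tg_t^\pm\pm\tfrac i2(\rho^{-1}\mathcal X+T\partial_\rho)g_t^\pm=\frac{(1-t)T}4\Big(\rho^{-2}\mathcal Xg_t^\pm-TU_t^\pm\partial_\rho^2\sigma\Big).\tag{12}$$

On $\mathcal H_k$, with $k\le N/8$ and $j\ge1$, we have
$$\|\partial_\rho^j(\mathcal X/\rho)\|\lesssim k^2N^{-1-j}\lesssim((1+k)/N)^j.$$
These operators commute and $U_t^\pm$ is unitary, so $\|\partial_\rho^jU_t^\pm\|\lesssim((1+k)/N)^j$. Since $q\ge J+3$, Lemma 1(1) gives $\|g_t^\pm\|_{(J+2)}\lesssim1$. It also shows that the right side of (12) has $\|\cdot\|_{(J)}$-norm $O(h^2)$.

Combining (9)–(12), we get
$$\Big|\frac d{dt}I_t(g_t)\Big|=|I_t(\mathcal Gg_t+\partial_tg_t)|\lesssim L^{d/2}h^2+L^ah\cdot Nh^2.$$
Consequently,
$$I_1(\sigma)=I_0(g_0)+O(L^aNh^3).\tag{13}$$

### Step 4: The half-space

Fourier inversion gives $\int\check g(u,v)\,du=\frac1{2\pi}\int g(\tau\nu)e^{i\tau v}d\tau$. Hence
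$$I_0(g_0)=\frac1{2\pi i}\sum_\pm\pm\int_0^\infty e^{\pm i\rho\delta}g_0^\pm(\pm\rho\nu)\frac{d\rho}\rho.$$
Put $\Sigma_\pm(\rho)=(U_0^\pm\sigma)(\pm\rho\nu)$. By (3),
$$|\Sigma_\pm|\lesssim L^a,\qquad|\Sigma_\pm'|\lesssim L^ah,\qquad g_0^\pm(\pm\rho\nu)=\Sigma_\pm\pm\tfrac i2T\Sigma_\pm'+O(L^ah^2).$$
Integrating the term with $\Sigma_\pm'$ by parts gives
$$I_0(g_0)=\frac1{2\pi i}\sum_\pm\pm\int_0^\infty e^{\pm i\rho\delta}\,\Sigma_\pm(\rho)\Big(1+\frac{T\delta}2\pm\frac{iT}{2\rho}\Big)\frac{d\rho}\rho+O(L^ah^2).$$

The factor in parentheses equals
$$\Big(1+\frac{T\delta}2\Big)e^{\pm iT/(2\rho)}\mp\frac{iT^2\delta}{4\rho}+O(N^{-2}).$$
One more integration by parts gives $\delta\int e^{\pm i\rho\delta}\Sigma_\pm\rho^{-2}d\rho=O(L^ah/N)$. Thus $I_0(g_0)$ equals the main term of Theorem B up to $O(L^ah^2)$. Together with (8) and (13), this proves the theorem. ∎

## 6. Proof of Theorem C

Put
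$$\Phi(t)=\frac1{2\pi L^a}\int\sigma(N\tau\nu)e^{it\tau}d\tau.$$
By (3), the functions $\tau\mapsto L^{-a}\sigma(N\tau\nu)$ are bounded in $C^1$. They are supported in $[-3,3]$ and have maximum modulus at least $c_0$. The Fourier transform of a nonzero compactly supported function cannot vanish on an interval. By the Arzelà–Ascoli theorem, there is therefore $c_1=c_1(d,q,c_0)>0$ such that $|\Phi(t_0)|\ge c_1$ for some $t_0\in[1,2]$. Also $|\Phi'|\lesssim1$.

Fix a smooth function $0\le\varphi\le1$ on $\mathbb R^{d-1}$ with $\varphi=0$ for $|u|\le\frac12$ and $\varphi=1$ for $|u|\ge1$. For constants $\epsilon,\Lambda>0$ to be chosen, put $b=\Lambda h^s$ and
$$A_0=\{y\in\mathbb S^d:v<t_0/N\},\qquad A_1=\{y\in\mathbb S^d:v<t_0/N+b\,\varphi(u/(\epsilon h))\}.$$
The hypothesis $Nh^s\le c$ implies $h^{s-1}\le c$, so $h$ is small when $c$ is. Both boundaries are then smooth, and the perturbation has $\mathrm{Lip}(s)$ norm $O(\Lambda\epsilon^{-s})$. The sets agree near the point $p\in\partial A_0$ nearest to $x$. Since $x\in A_0\subset A_1$, this point is also nearest for $A_1$.

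The integral of $\check\sigma$ over the full slab $t_0/N\le v<t_0/N+b$ equals
$$L^aNb\,\big(\Phi(t_0)+O(Nb)\big).$$
By Lemma 1(3) and Cauchy–Schwarz, the integral of $|\check\sigma|$ over the part of the slab with $|u|\le\epsilon h$ is $O(b(\epsilon h)^aN^{a+1})=O(\epsilon^aL^aNb)$. Theorem D now yields
$$\Big|\int_{A_1\setminus A_0}\Psi_\sigma\Big|\ge L^aNb\,\Big(c_1-C'\big(\epsilon^a+\Lambda^{-1}+\Lambda Nh^s\big)\Big),$$
with $C'=C'(d,q)$. Choose $\epsilon$ small, then $\Lambda$ large, and finally $c$ small. ∎

## 7. Proof of Theorem A

In this section, constants may also depend on $\kappa$ and on the arc.

**The symbol.** The numbers $\zeta_k^2$ are the probabilities of a simple random walk after $K-1$ steps. Hoeffding's inequality gives $\sum_{|k|\ge t}\zeta_k^2\le2e^{-t^2/(2K)}$. For every fixed $j$, it follows that
$$\sum_k\zeta_k^2(1+k^2/K)^j\lesssim1,\qquad\sum_k\zeta_k(1+k^2/K)^j\lesssim K^{1/4},\tag{14}$$
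the second bound by Cauchy–Schwarz. Stirling's formula gives $\max\zeta_k\lesssim K^{-1/4}$. Since $\sum\zeta_k^2=1$, we get $\chi_K(0)\asymp K^{1/4}$.

As $K\le N/2$, the terms with $|k|>N/8$ are exponentially small in $N$, both in the wavelet and in (1). We discard them.

Take $d=2$ and $L=\sqrt K$. With the conventions of [4],
$$i^{|k|}E_n(i^ke^{ik\phi})=\sqrt{2\pi}\,Y_n^k.$$
So $\Psi_K^N$, which is real, has the symbol
$$\sigma(\rho\cos\phi,\rho\sin\phi)=\frac\eta{\sqrt{2\pi}}\,\kappa\Big(\frac{\rho-\frac12}N\Big)\sum_k\zeta_ke^{ik(\phi+\pi/2)}.$$
By (14), this is a bounded multiple of an admissible symbol.

**Parts (a) and (b).** In the frame of the wavelet, the outer normal $\nu$ has angle $-\gamma-\pi/2$. The operator $\mathcal X+T$ multiplies $e^{ik\phi}$ by $H(1-k^2)$. Replacing $\nu$ by $-\nu$ replaces $\eta$ by $(-1)^{K-1}\eta=\bar\eta$. Theorem B therefore becomes (1) with $R=O(K^{1/4}N\varepsilon(h))$, which proves (a).

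With $H=0$, the main term of (1) is $W_0+O(K^{1/4}/N)$. This proves (b).

**Part (e).** Integrate by parts $q$ times in (1). Each derivative of the amplitude costs $O(N^{-1}(1+k^2/N))$, so (14) gives the first assertion. The second follows from Theorem D(1), because the wavelet has mean zero and $\mathbf 1_A$ is constant on $\theta<|\delta|$.

**Part (c).** Consider the measures on $\mathbb R$ with mass $K^{-1/4}\zeta_k$ at $k/\sqrt K$. By the local de Moivre–Laplace theorem and (14), they converge weakly to $\frac12(2/\pi)^{1/4}e^{-y^2/4}dy$. Substitute $\rho=Nt$ in (1), and note that $R=o(K^{1/4})$. Dominated convergence gives (2), since
$$\int e^{-By^2/4}\cos(\gamma_0y)\,dy=2\sqrt{\pi/B}\;e^{-\gamma_0^2/B},\qquad B=1+2i\beta/t.$$
The convergence is locally uniform in $\delta_0$. In the same way, $K^{-1/4}W_0$ tends to the right side of (2) with $\beta=0$.

We use the following observation. If $f\not\equiv0$ is continuous and supported in $[1/2,2]$, then $\delta_0\mapsto\operatorname{Im}\int f(t)e^{i\delta_0t}dt$ vanishes on no interval. Indeed, it is the Fourier transform of the nonzero compactly supported function $(f(t)-\overline{f(-t)})/(2i)$.

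For $|N\delta|\le1$, (1) and (14) give
$$K^{-1/4}|W-W_0|\lesssim|H|K/N+o(1).$$
So $HK/N\to0$ is sufficient. If $HK/N\not\to0$, pass to a subsequence on which $HK/N\to\beta\ne0$ and $K$ has fixed parity. Then $K\to\infty$. Take $\gamma=0$. By the observation, the limits of $K^{-1/4}W$ and $K^{-1/4}W_0$ differ somewhere in $[-1,1]$. So the condition is necessary.

**Part (d).** The sequence $\zeta_k$ is unimodal, so summation by parts gives
$$|\chi_K(\gamma)\sin\gamma|\le\max\zeta_k\lesssim K^{-1/4}.$$
The hypothesis on $\gamma$ therefore bounds $\sqrt K|\sin\gamma|$. Adding $\pi$ to $\gamma$ changes $W$ at most by a sign, so we may assume that $\sqrt K\gamma$ is bounded.

Suppose that (d) fails along a sequence with $N\to\infty$ and $c\to0$. Pass to a subsequence on which $\sqrt K\gamma$ and $HK/N$ converge, and on which $K$ is constant or tends to infinity with fixed parity. By (b) or (c), $K^{-1/4}W$ converges uniformly for $N\delta\in I$. By the observation, the limit is continuous and not identically zero on $I$. This is a contradiction. ∎

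**Remark.** The lower bound $|W|\ge c|\chi_K(\gamma)|$ is stated in [4, Theorem 4.3] for all $\gamma$, but a restriction such as the one in (d) is necessary. For $K=2$ we have $\chi_2=\sqrt2\cos\gamma$ and $W=B_1\cos\gamma+B_2\sin\gamma$ with real $B_1,B_2$. The unrestricted bound would force $B_2=0$. However, for fixed $N$ and $x$, one can change $B_2$ without changing the data on which the constants depend. Far from the arc, attach to $A$, by a thin corridor, a small disc on which the wavelet with $\gamma=\pi/2$ has one sign.

## 8. Higher-dimensional wavelets and curvelets

The space of harmonics of degree $n$ on $\mathbb S^d$ has dimension $2\lambda_n^{2a}G(\lambda_n)/(d-1)!$. Up to a constant, the directional wavelets of [5] therefore have the symbols
$$\sigma_k(\rho)=G(\rho)^{1/2}\kappa\Big(\frac{\rho-a}N\Big)Z_k,\qquad Z_k\in\mathcal H_k,\quad\sum_{k\le K}\|Z_k\|_2^2=1.$$
Theorem B applies to them with $L=K+1$, uniformly for $K\le N/8$.

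Up to a constant depending on $d$, the curvelet of [6] with direction $e\in\mathbb S^{d-1}$ is
$$\Psi_{\mathrm C}=\sum_n\lambda_n^aG(\lambda_n)^{1/2}B(\lambda_n)\,\kappa\Big(\frac nN\Big)\operatorname{Re}(y_{d+1}+ie\cdot z)^n,\qquad B(\lambda)^2=\frac{\Gamma(\lambda+1)}{\Gamma(\lambda+1-a)}.$$

**Corollary E.** Let $\kappa\in C^q$. Theorem B applies to $\Psi_{\mathrm C}$ with $L=\sqrt N$ and the symbol (15) below. For a $\mathrm{Lip}(s)$ edge, the error is $O(N^{a/2+1-s/2})$.

Suppose further that (E1) and (E2) hold with fixed $\nu$, $H$ and $\varepsilon(r)=o(r^2)$, as they do at a $C^2$ edge. If $N\delta\to\delta_0$ and $\sqrt N(e-\nu)\to e_0\in\nu^\perp$, then
$$N^{-a/2}\int_A\Psi_{\mathrm C}\to(2\pi)^a\operatorname{Im}\int\frac{t^{a/2-1}\kappa(t)e^{i\delta_0t}}{\prod_j\sqrt{1+iH_j}}\exp\Big(-\frac t2\,e_0^{\top}(I+iH)^{-1}e_0\Big)dt.$$

By the observation in Section 7, this limit vanishes on no interval of values of $\delta_0$. So these curvelets detect every $C^2$ edge, whatever its principal curvatures.

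*Proof.* Let $Z_k^e$ be the reproducing kernel of $\mathcal H_k$ at $e$. By the binomial theorem and (4), the $\mathcal H_k$-component of the harmonic $(y_{d+1}+ie\cdot z)^n$ has leading term $i^k\frac{n!}{(n-k)!}C_k|z|^kZ_k^e$ as $z\to0$. Comparing with (5), we find that $\Psi_{\mathrm C}$ has the symbol
$$\sigma_k(\rho)=\frac{(2\pi)^dB(\rho)}{2\rho^a}\,\kappa\Big(\frac{\rho-a}N\Big)\prod_{j<k}\Big(\frac{\rho-a-j}{\rho+a+j}\Big)^{1/2}\,(Z_k^e+Z_k^{-e}).\tag{15}$$

For real $b\geq 0$ we have
$$\Big|\frac{\rho-b}{\rho+b}\Big|^2=1-\frac{4b\operatorname{Re}\rho}{|\rho+b|^2}.$$
Hence the product in (15) is $O(e^{-ck^2/N})$ on the set $\Omega$ of Lemma 2 when $k\le N/8$. At $\rho=\lambda_n$ it is exponentially small in $N$ when $N/8<k\le n\le 2N$, so those terms can be discarded.

Stirling's formula gives $B=O(N^{a/2})$ on $\Omega$. By Cauchy's estimates, we may take
$$c_k=CN^{-a/2}(1+k)^{d/2-1}e^{-ck^2/N}.$$
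These numbers satisfy $\sum(1+k/\sqrt N)^{2q}c_k^2\lesssim1$. This proves the first assertion.

For the limit, write
$$y=w+\sqrt{1-|w|^2}\,(e\sin\phi+x\cos\phi),\qquad w\perp e,x,\quad|\phi|\le\pi.$$
The surface element is $dw\,d\phi$. Put $w=U/\sqrt N$ and $\phi=V/N$, and identify $e^\perp$ with $\nu^\perp$ by rotations tending to the identity. Since $(y_{d+1}+ie\cdot z)^n=(1-|w|^2)^{n/2}e^{in\phi}$, convergence of Riemann sums gives
$$N^{-1-3a/2}\Psi_{\mathrm C}\to\int t^{3a/2}\kappa(t)e^{-t|U|^2/2}\cos(tV)\,dt.$$
Two summations by parts bound the left side by $Ce^{-|U|^2/8}(1+|V|)^{-2}$.

By (E1) and (7), $\mathbf 1_A$ converges almost everywhere to the indicator of $\{V<\delta_0+e_0\cdot U-Q(U)\}$. Apply dominated convergence and integrate in $V$. The limit is
$$\operatorname{Im}\iint t^{3a/2-1}\kappa(t)\,e^{-t|U|^2/2+it(\delta_0+e_0\cdot U-Q(U))}\,dU\,dt.$$
Evaluating the Gaussian integral in $U$ gives the stated formula. ∎
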